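\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S}
\newcommand{\A}{\mathscr A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\hs}{\mathcal H^{n-1}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\fh}{f_{\rm hom}}
\newcommand{\gh}{g_{\rm hom}}
\newcommand{\Eh}{E_{\rm hom}}
\DeclareMathOperator{\diam}{diam}

\title{A direct proof of deterministic and stochastic homogenisation in $BV$}
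\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Cagnetti, Dal Maso, Scardia, and Zeppieri on the deterministic and stochastic homogenisation of free-discontinuity functionals with linear growth. Both $\Gamma$-convergence inequalities follow from one covering of the domain by rectangles, on each of which a Dirichlet problem for the oscillating energy nearly reproduces the homogenised energy. The proof uses neither the localisation method, nor an integral representation theorem, nor Alberti's rank-one theorem. It requires no continuity of the integrands in any variable.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the limit, as $\e\to0+$, of the functionals
\begin{equation}\label{intro}
E_\e(u,A)=\int_A f(\tfrac x\e,\nabla u)\,dx+\int_{S_u\cap A}g(\tfrac x\e,[u],\nu_u)\,d\hs,\qquad u\in SBV(A,\R^m),
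\end{equation}
where $f$ grows linearly in the gradient and $g$ grows linearly in the jump. Cagnetti, Dal Maso, Scardia, and Zeppieri \cite{CDMSZ} proved that, for stationary random $f$ and $g$, these functionals almost surely $\Gamma$-converge to an integral functional on $BV$, with volume, surface, and Cantor densities given by asymptotic cell formulas. They deduced this from a deterministic theorem, in which the existence of the limits in the cell formulas is a hypothesis. We give a simpler proof of both results (Theorems 3.17, 3.18, and 4.1 in the arXiv version of \cite{CDMSZ}).

\subsection{The deterministic result}
The proof in \cite{CDMSZ} extracts an abstract $\Gamma$-limit by the localisation method and shows that it is a measure. Its three densities are then identified through six separate inequalities. These rely on the global method of Bouchitt\'e, Fonseca, and Mascarenhas \cite{BFM}, on the fundamental estimate, and on Alberti's theorem \cite{Al}. Later work on bounded cohesive energies \cite{DT,DD1}, on phase-field energies \cite{CFZ}, and on the space $BD$ \cite{DD2} also passes through an abstract $\Gamma$-limit.

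We work instead with $E_\e$ and the explicit candidate limit $\Eh$. Let $\mm_\e(u,V)$ be the infimum of $E_\e$ on a rectangle $V$ with boundary datum $u$. It depends in a Lipschitz way on the trace of $u$, uniformly in $\e$. Around almost every point, with respect to $\mathcal L^n+|Du|$, we find small rectangles on which this trace is close to that of an affine function or of a pure jump. For such data the cell formulas apply, so $\mm_\e(u,V)$ is close to $\Eh(u,V)$ for small $\e$ (Proposition \ref{p:local}). We then cover most of $A$ by finitely many of these rectangles. Restricting a sequence to them gives the liminf inequality, and filling them with almost minimisers gives the limsup inequality. Volume and Cantor points are handled by the same argument.

Several ingredients are borrowed. The Lipschitz dependence on traces and the covering by Dirichlet problems come from \cite{BFM}, where they are applied to a single lower semicontinuous functional. Flat rectangles at Cantor points are used in \cite{ADM,BFM}. The elementary rigidity argument that replaces Alberti's theorem is due to Rindler \cite{Ri}. Our truncation is a variant of the averaging argument in \cite[Lemma 3.7]{BBBF}. We prove each of these in the form we need. The simplification comes from combining them at the level of $\mm_\e$, so that no abstract limit has to be constructed or identified.

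\subsection{The stochastic result}
As in \cite{CDMSZ}, we apply the Subadditive Ergodic Theorem in dimension $n$ to the volume term, following \cite{DMM}, and in dimension $n-1$ to the surface term, following \cite{ACR,CDMSZs}. The delicate point is that the surface formula must hold on cubes with moving centres. For this \cite{CDMSZ} refers to the proof of \cite[Theorem 6.1]{CDMSZs}. We keep the idea of that proof, which is to find good centres by the pointwise ergodic theorem, and implement it with a device of Maker \cite{Ma}. A single perturbation estimate (Lemma \ref{l:pert}) then deals with the centre, the jump, and the normal together.

Measurability of the cell problems follows, as in \cite{CDMSZ}, from the Projection Theorem. The verification becomes short once the gradient and the jump of $u$ are read off from its mollifications.

\subsection{Outline of the paper}
Section \ref{s:not} fixes notation and lists the facts from measure theory that we use. Section \ref{s:set} contains the hypotheses, the ergodic theorems, and the main statements. The deterministic theorem is stated in Section \ref{s:det} and proved in Sections \ref{s:det}--\ref{s:gamma}. Section \ref{s:stoc} treats random integrands, and the Appendix deals with measurability.

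\section{Notation}\label{s:not}

\begin{itemize}
\item[(a)] The integers $m\ge1$ and $n\ge2$ are fixed, and $\A$ is the family of bounded open subsets of $\R^n$. We write $|B|=\mathcal L^n(B)$. Matrices carry the Euclidean norm. Function spaces consist of $\R^m$-valued maps. Integrals over boundaries are taken with respect to $\hs$ and involve inner traces.

\item[(b)] For $u\in BV(A)$ we write $Du=\nabla u\,\mathcal L^n+[u]\otimes\nu_u\,\hs|_{S_u}+C(u)$, where $C(u)$ is the Cantor part. The set $J_u\subset S_u$ of approximate jump points satisfies $\hs(S_u\setminus J_u)=0$. See \cite[Chapter 3]{AFP}.

\item[(c)] Let $\widehat\Sph_+$ and $\widehat\Sph_-$ be the sets of unit vectors whose last nonzero coordinate is positive and negative, respectively. Let $Q_\rho:=(-\frac\rho2,\frac\rho2)^n$. As in \cite{CDMSZ}, we fix orthogonal matrices $R_\nu$, $\nu\in\Sph^{n-1}$, with $R_\nu e_n=\nu$ and $R_{-\nu}Q_1=R_\nu Q_1$, which are rational for rational $\nu$ and depend continuously on $\nu$ in each of $\widehat\Sph_\pm$. A \emph{rectangle} is an open rectangular parallelepiped with any orientation. For $k\in\N$ we set
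\[
Q^{\nu,k}_\rho(x):=x+R_\nu\big((-\tfrac{k\rho}2,\tfrac{k\rho}2)^{n-1}\times(-\tfrac\rho2,\tfrac\rho2)\big),\qquad Q^\nu_\rho(x):=Q^{\nu,1}_\rho(x).
\]

\item[(d)] We set $\ell_\xi(y):=\xi y$. The function $u_{x,\zeta,\nu}$ equals $\zeta$ on $\{y:(y-x)\cdot\nu\ge0\}$ and $0$ elsewhere.

\item[(e)] For $p=(\zeta,\nu)$ and $p'=(\zeta',\nu')$ in $\R^m\times\Sph^{n-1}$ we set $d(p,p'):=|\zeta-\zeta'|+|R_\nu-R_{\nu'}|$. Rational pairs are $d$-dense, because rational points are dense in the sphere and each of $\widehat\Sph_\pm$ contains an open hemisphere as a dense subset.

\item[(f)] If $U$ is a rectangle and $v\in BV(U)$, then $|Dv(U)|\le\int_{\partial U}|v|$ by the Gauss--Green formula. The trace is continuous under strict convergence \cite[Theorem 3.88]{AFP}. If $v\in BV(A)$ has compact support in $A$, then $Dv(A)=0$ and $\|v\|_{L^1(A)}\le\diam(A)|Dv|(A)$.

\item[(g)] Let $v_j,v\in BV(A)$ with $\sum_j\|v_j-v\|_{L^1(A)}<\infty$, and let $U$ be a rectangle centred at $0$. By Fubini's theorem, for every $x$ and for a.e.\ $\rho$ with $x+\rho\overline U\subset A$ we have $\int_{\partial(x+\rho U)}|v_j-v|\to0$.

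\item[(h)] We use Morse's covering and differentiation theorems (\cite{Mo}, \cite[Sections 1.2.1--1.2.2]{FL}) for a finite positive Radon measure $\mu$ on $A$.

\emph{Covering.} Consider a family of closed rectangles in $A$ whose edge ratios are uniformly bounded. If $\mu$-a.e.\ point is the centre of arbitrarily small members, then a countable disjoint subfamily covers $\mu$-almost all of $A$.

\emph{Differentiation.} If $h\in L^1(\mu)$, then for $\mu$-a.e.\ $x$ and every rectangle $U$ centred at $0$ we have $\int_{x+\rho U}|h-h(x)|\,d\mu=o(\mu(x+\rho U))$ as $\rho\to0+$.
\end{itemize}

\section{Setting of the problem and statements of the main results}\label{s:set}

\subsection{Setting of the problem}
Fix $0<c_2\le c_3$, $c_4,c_5\ge0$, and $\alpha\in(0,1)$. The letter $C$ denotes constants depending only on these numbers and on $n$. The conditions below are numbered as in \cite{CDMSZ}.

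\begin{defn}[Volume and surface integrands]
The class $\F$ consists of the functions $f\colon\R^n\times\R^{m\times n}\to[0,\infty)$ such that
\begin{itemize}
\item[$(f1)$] $f$ is Borel;
\item[$(f3,4)$] $c_2|\xi|\le f(x,\xi)\le c_3|\xi|+c_4$;
\item[$(f5)$] $f^\infty(x,\xi):=\lim_{t\to\infty}f(x,t\xi)/t$ exists, and $|f^\infty-f|\le c_5+c_5f^{1-\alpha}$.
\end{itemize}
The class $\G$ consists of the functions $g\colon\R^n\times\R^m\times\Sph^{n-1}\to[0,\infty)$ such that
\begin{itemize}
\item[$(g1)$] $g$ is Borel;
\item[$(g3,4)$] $c_2|\zeta|\le g(x,\zeta,\nu)\le c_3|\zeta|$;
\item[$(g5)$] $g_0(x,\zeta,\nu):=\lim_{t\to0+}g(x,t\zeta,\nu)/t$ exists, uniformly for $x\in\R^n$ and $|\zeta|=|\nu|=1$;
\item[$(g6)$] $g(x,\zeta,\nu)=g(x,-\zeta,-\nu)$.
\end{itemize}
\end{defn}

The functions $f^\infty$ and $g_0$ are positively $1$-homogeneous in $\xi$ and $\zeta$. Moreover $g_0\in\G$, and $f^\infty\in\F$ with $c_4=0$. By $(g5)$,
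\[
\lambda(t):=\sup\big\{|g(x,\zeta,\nu)-g_0(x,\zeta,\nu)|/|\zeta|:\ x\in\R^n,\ 0<|\zeta|\le t,\ \nu\in\Sph^{n-1}\big\}\to0\quad\text{as }t\to0+.
\]

\begin{rem}[Continuity conditions]\label{r:cont}
The classes in \cite{CDMSZ} are further restricted by conditions of the form
\begin{align*}
(f2)\quad&|f(x,\xi_1)-f(x,\xi_2)|\le\sigma_1(|\xi_1-\xi_2|)\big(f(x,\xi_1)+f(x,\xi_2)\big)+c_1|\xi_1-\xi_2|,\\
(g2)\quad&|g(x,\zeta_1,\nu)-g(x,\zeta_2,\nu)|\le\sigma_2(|\zeta_1-\zeta_2|)\big(g(x,\zeta_1,\nu)+g(x,\zeta_2,\nu)\big)+c_6|\zeta_1-\zeta_2|.
\end{align*}
We do not assume them. We show that each of them, when it holds, passes to the homogenised integrand, for arbitrary nonnegative $\sigma_1,\sigma_2,c_1,c_6$.

In the arXiv version of \cite{CDMSZ} one has $c_6=0$ and $\sigma_2(0+)=0$. This needs amending, since the choice $\zeta_1=0$ then contradicts $(g3,4)$. Our results hold however $(g2)$ is amended, and also if it is dropped.
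\end{rem}

For $f\in\F$, $g\in\G$, $A\in\A$, $v,w\in SBV(A)$, and a Borel set $B\subset A$, let
\begin{gather*}
E^{f,g}(v,B):=\int_Bf(x,\nabla v)\,dx+\int_{S_v\cap B}g(x,[v],\nu_v)\,d\hs,\\
\mm^{f,g}(w,A):=\inf\{E^{f,g}(v,A):\ v\in SBV(A),\ v=w\text{ near }\partial A\}.
\end{gather*}
Adding a constant to $w$ does not change $\mm^{f,g}(w,A)$. For $u\in L^1_{\rm loc}(\R^n)$ we define $E_\e(u,A)$ by \eqref{intro} if $u|_A\in SBV(A)$, and as $+\infty$ otherwise. Given $\fh\in\F$ and $\gh\in\G$ independent of $x$, we set
\begin{equation}\label{Ehom}
\Eh(u,A):=\int_A\fh(\nabla u)\,dx+\int_{S_u\cap A}\gh([u],\nu_u)\,d\hs+\int_A\fh^\infty\Big(\frac{dC(u)}{d|C(u)|}\Big)\,d|C(u)|
\end{equation}
if $u|_A\in BV(A)$, and $\Eh(u,A):=+\infty$ otherwise.

Let $(\Om,\T,P)$ be a probability space, with completed $\sigma$-algebra $\widehat\T$. Let $(\tau_z)_{z\in\Z^n}$ be a group of measurable $P$-preserving bijections of $\Om$. The group is \emph{ergodic} if all invariant sets in $\T$ have probability $0$ or $1$. Since $\Z^n$ is countable, the same then holds in $\widehat\T$.

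\begin{defn}[Stationary random integrands]
Functions $f(\om,x,\xi)$ and $g(\om,x,\zeta,\nu)$ are \emph{random integrands} if they are measurable for the product of $\T$ with the Borel $\sigma$-algebras, and $f(\om,\cdot)\in\F$, $g(\om,\cdot)\in\G$ for all $\om$. They are \emph{stationary} if, for all $z\in\Z^n$ and all values of the variables,
\[
f(\om,x+z,\xi)=f(\tau_z\om,x,\xi),\qquad g(\om,x+z,\zeta,\nu)=g(\tau_z\om,x,\zeta,\nu).
\]
\end{defn}

These properties pass to $f^\infty$ and $g_0$. We write $\mm_\om$, $E_\e(\om)$, and so on, for the objects associated with a given $\om$. We need two ergodic theorems. Let $\mathcal I_l$ be the family of intervals $\prod_{i=1}^l[a_i,b_i)$ in $\R^l$.

\begin{thm}[Ergodic theorems]\label{t:erg}
Let $(\tau_z)_{z\in\Z^l}$ be a group of $P$-preserving transformations.
\begin{itemize}
\item[(a)] {\rm(\cite{AK}; see also \cite{DMM} and \cite[Theorem 4.1]{LM}.)} Let $S\colon\Om\times\mathcal I_l\to\R$ be measurable in $\om$, with $S(\om,I+z)=S(\tau_z\om,I)$ and $0\le S(\om,I)\le c\,\mathcal L^l(I)$ for a constant $c$. Assume that $S(\om,I)\le\sum_iS(\om,I_i)$ for each finite partition of $I$ into intervals $I_i$. Then there is a measurable $\varphi$ such that, for each $I\in\mathcal I_l$, almost surely $S(\om,rI)/\mathcal L^l(rI)\to\varphi(\om)$ as $r\to\infty$. If the group is ergodic, $\varphi$ is almost surely constant.
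\item[(b)] {\rm(\cite[Section 6.2]{Kr}.)} If $Z$ is bounded and measurable, the averages of $Z(\tau_z\om)$ over $z\in\Z^l\cap(-r,r)^l$ converge almost surely, as $r\to\infty$, to the conditional expectation $\mathbb E[Z\,|\,\mathcal J]$ with respect to the $\sigma$-algebra $\mathcal J$ of invariant sets.
\end{itemize}
\end{thm}

\subsection{Statement of the main results}

\begin{thm}[Homogenisation formulas]\label{t:form}
Let $f$ and $g$ be stationary random integrands. There are a set $\Om'\in\T$ with $P(\Om')=1$ and random integrands $\fh(\om,\xi)$, $\gh(\om,\zeta,\nu)$ such that
\begin{align}
\fh(\om,\xi)&=\lim_{r\to\infty}\frac{\mm_\om^{f,g_0}(\ell_\xi,rU)}{|rU|},\qquad
\fh^\infty(\om,\xi)=\lim_{r\to\infty}\frac{\mm_\om^{f^\infty,g_0}(\ell_\xi,rU)}{|rU|},\label{form1}\\
\gh(\om,\zeta,\nu)&=\lim_{r\to\infty}\frac{\mm_\om^{f^\infty,g}(u_{rx,\zeta,\nu},Q^\nu_r(rx))}{r^{n-1}}\label{form2}
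\end{align}
for all $\om\in\Om'$, all $x,\xi,\zeta,\nu$, and all rectangles $U$. In particular one may take $rU=Q_r$ or $rU=Q^{\nu,k}_r(rx)$. Conditions $(f2)$ and $(g2)$ pass to $\fh$ and $\gh$.

If the group is ergodic, then $\fh$, $\fh^\infty$, and $\gh$ do not depend on $\om$, and they are also the limits of the expectations of the three quotients above.
\end{thm}

\begin{thm}[Almost sure $\Gamma$-convergence]\label{t:main}
In the setting of Theorem \ref{t:form}, define $\Eh(\om)$ by \eqref{Ehom}. For all $\om\in\Om'$ and $A\in\A$,
\[
E_\e(\om)(\cdot,A)\ \ \Gamma\text{-converges to}\ \ \Eh(\om)(\cdot,A)\quad\text{in }L^1_{\rm loc}(\R^n)\text{ as }\e\to0+.
\]
In the ergodic case $\Eh$ is deterministic.
\end{thm}

\section{Deterministic homogenisation: properties of the homogenised integrands}\label{s:det}

Throughout Sections \ref{s:det}--\ref{s:gamma} we fix $f\in\F$ and $g\in\G$. For $p=(\zeta,\nu)$ we abbreviate
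\[
G(y,r;p):=r^{1-n}\,\mm^{f^\infty,g}\big(u_{y,\zeta,\nu},Q^\nu_r(y)\big).
\]

\begin{thm}[Homogenisation]\label{t:det}
Suppose that there are functions $\fh$ and $\gh$ such that
\begin{equation}\label{hyp}
\lim_{r\to\infty}\frac{\mm^{f,g_0}(\ell_\xi,Q^{\nu,k}_r(rx))}{k^{n-1}r^n}=\fh(\xi),\qquad
\lim_{r\to\infty}G(rx,r;(\zeta,\nu))=\gh(\zeta,\nu)
\end{equation}
for all $x,\xi,\zeta,\nu$ and all $k\in\N$. Then $\fh\in\F$ and $\gh\in\G$, and they inherit $(f2)$ and $(g2)$. For every $A\in\A$ and every sequence $\e_j\to0+$, the functionals $E_{\e_j}(\cdot,A)$ $\Gamma$-converge to $\Eh(\cdot,A)$ in $L^1_{\rm loc}(\R^n)$.
\end{thm}

We start with three lemmas, none of which uses \eqref{hyp}. They describe how the minimum values change with the boundary datum, with the integrands, and with the cube.

\begin{lem}\label{l:basic}
Let $A\in\A$ and $w\in SBV(A)$. Write $\mm=\mm^{f,g}$ and $E=E^{f,g}$.
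\begin{itemize}
\item[(a)] $c_2|Dw(A)|\le\mm(w,A)\le c_3|Dw|(A)+c_4|A|$.
\item[(b)] If $A_1,\dots,A_N\subset A$ are open and disjoint, then $\mm(w,A)\le\sum_i\mm(w,A_i)+E(w,A\setminus\bigcup_iA_i)$.
\item[(c)] If $A$ is a rectangle, then
\begin{equation}\label{pen}
\mm(w,A)=\inf_{v\in SBV(A)}\Big(E(v,A)+c_3\int_{\partial A}|v-w|\Big).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Every competitor $v$ satisfies $Dv(A)=Dw(A)$, and $w$ is itself a competitor. This gives (a). For (b), use a competitor in each $A_i$ and $w$ elsewhere.

In (c) the inequality $\ge$ is clear. For the converse, let $v\in SBV(A)$ and let $A_t$ be the rectangle concentric with $A$ and scaled by $t<1$. For all but countably many $t$, neither $|Dv|$ nor $|Dw|$ charges $\partial A_t$. Using $v$ in $A_t$ and $w$ outside, we get
\[
\mm(w,A)\le E(v,A)+E(w,A\setminus A_t)+c_3\int_{\partial A_t}|v-w|.
\]
As $t\to1$, the second term tends to $0$. The last integral tends to $\int_{\partial A}|v-w|$, because the dilations of $(v-w)|_{A_t}$ to $A$ converge strictly to $v-w$.
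\end{proof}

On a rectangle $U$ we take \eqref{pen} as the definition of $\mm(w,U)$ for all $w\in BV(U)$. Then
\begin{equation}\label{lip}
|\mm(w,U)-\mm(w',U)|\le c_3\int_{\partial U}|w-w'|\qquad\text{for all }w,w'\in BV(U).
\end{equation}

\begin{lem}\label{l:change}
Let $A\in\A$ and $w\in SBV(A)$. Then
\begin{equation}\label{finf}
|\mm^{f,g}(w,A)-\mm^{f^\infty,g}(w,A)|\le c_5|A|+c_5|A|^\alpha\,\mm^{f,g}(w,A)^{1-\alpha}.
\end{equation}
Moreover, there is a nondecreasing function $\theta$ with $\theta(0+)=0$, depending only on $c_2,c_3,\lambda$, such that
\begin{equation}\label{gzero}
|\mm^{f,g}(w,A)-\mm^{f,g_0}(w,A)|\le\theta(\delta)\big(c_3|Dw|(A)+c_4|A|\big)
\end{equation}
whenever $\delta>0$, $\|w\|_\infty\le\delta$, and $c_4\diam A\le\delta$.
\end{lem}

\begin{proof}
Let $H(t):=c_5|A|+c_5|A|^\alpha t^{1-\alpha}$. By $(f5)$ and H\"older's inequality,
\[
|E^{f,g}(v,A)-E^{f^\infty,g}(v,A)|\le H(E^{f,g}(v,A)).
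\]
The functions $t+H(t)$ and $(t-H(t))^+$ are continuous and nondecreasing, the second because it is convex, nonnegative, and zero at $0$. Taking infima over $v$ gives \eqref{finf}.

To prove \eqref{gzero}, let $W:=c_3|Dw|(A)+c_4|A|$ and let $(h,h')$ be either $(g,g_0)$ or $(g_0,g)$. In computing $\mm^{f,h}(w,A)$ it suffices to consider competitors $v$ with $E^{f,h}(v,A)\le W$. For these, both $|Dv|(A)$ and $|Dw|(A)$ are at most $W/c_2$.

Let $T_s(z):=sz/\max\{s,|z|\}$ be the projection onto the ball of radius $s$ in $\R^m$. It is $1$-Lipschitz, so $T_s v\in SBV(A)$ and $|DT_sv|\le|Dv|$. It also satisfies
\begin{equation}\label{proj}
|T_s(z)-T_s(z')|\le\frac{2s}{\max\{s,|z|,|z'|\}}\,|z-z'|.
\end{equation}
Indeed, if $a:=\max\{s,|z|\}\ge b:=\max\{s,|z'|\}$, then $|\frac za-\frac{z'}b|\le\frac{|z-z'|}a+\frac{a-b}a\le\frac{2|z-z'|}a$.

Set $K:=2c_3/c_2$. Let $M$ be the modulus of the approximate limit of $v$ outside $S_v$, and let $M:=\max\{|v^+|,|v^-|\}$ on $J_v$. Where $M\le s$, the truncation changes neither the gradient nor the jump. Where $M>Ks$, by \eqref{proj} it reduces their norms to at most $c_2/c_3$ times the original ones. There the surface density does not increase, and the volume density increases by at most $c_4$. Using the upper bounds on the remaining set, we obtain
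\begin{equation}\label{trunc}
E^{f,h}(T_sv,A)\le E^{f,h}(v,A)+c_3|Dv|(\{s<M\le Ks\})+c_4|\{|v|>s\}|.
\end{equation}

Fix $N\in\N$ and consider the levels $s=(N+1)K^i\delta$ with $0\le i<N$. For each of them $T_sv=w$ near $\partial A$, and by Section \ref{s:not}(f)
\[
c_4|\{|v|>s\}|\le\frac{c_4}{N\delta}\|v-w\|_{L^1(A)}\le\frac1N|D(v-w)|(A)\le\frac{2W}{c_2N}.
\]
The sets $\{s<M\le Ks\}$ are disjoint, so one of them has $|Dv|$-measure at most $W/(c_2N)$. Choose that level. Replacing $h$ by $h'$ in the energy of $T_sv$ costs at most $\lambda(2s)W/c_2$. Hence \eqref{trunc} gives $\mm^{f,h'}(w,A)\le E^{f,h}(v,A)+\theta(\delta)W$, where
\[
\theta(\delta):=\frac1{c_2}\inf_{N\in\N}\Big(\frac{c_3+2}N+\lambda\big(2(N+1)K^N\delta\big)\Big).
\]
This proves \eqref{gzero}, and $\theta(0+)=0$ because $\lambda(0+)=0$.
\end{proof}

\begin{lem}\label{l:pert}
Let $p=(\zeta,\nu)$, $p'=(\zeta',\nu')$, and $0<\delta<1$. If
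\[
d(p,p')+|y-y'|/r\le\delta/n\qquad\text{and}\qquad1+\delta\le r'/r\le1+2\delta,
\]
then $G(y',r';p')\le G(y,r;p)+C(1+|\zeta|)\delta$.
\end{lem}

\begin{proof}
Put $Q:=Q^\nu_r(y)$, $Q':=Q^{\nu'}_{r'}(y')$, $w:=u_{y,\zeta,\nu}$, and $w':=u_{y',\zeta',\nu'}$. If $|z-y|$ or $|z-y'|$ is at most $\sqrt n\,r/2$, then the coordinate vectors $R_\nu^T(z-y)$ and $R_{\nu'}^T(z-y')$ differ by at most $\delta r/2$. Therefore $Q^{\nu'}_{(1-\delta)r}(y')\subset Q\subset Q'$, and on $\partial Q$ we have $|w-w'|\le\delta$ outside the slab $\{|(z-y)\cdot\nu|\le\delta r/2\}$. It follows that
\[
|Dw'|(Q'\setminus Q)+\int_{\partial Q}|w-w'|\le C(1+|\zeta|)\delta r^{n-1}.
\]
Since $f^\infty(\cdot,0)=0$, Lemma \ref{l:basic}(b) and \eqref{lip} give
\[
\mm^{f^\infty,g}(w',Q')\le\mm^{f^\infty,g}(w,Q)+C(1+|\zeta|)\delta r^{n-1}.
\]
We divide by $(r')^{n-1}\ge r^{n-1}$.
\end{proof}

\begin{prop}\label{p:prop}
Assume \eqref{hyp}. Then $\fh\in\F$ is $C$-Lipschitz, $\gh\in\G$ is $d$-continuous, and they inherit $(f2)$ and $(g2)$. If $U$ is a rectangle such that $\mm^{f,g_0}(\ell_\xi,rU)/|rU|\to\fh(\xi)$ for all $\xi$, then $\mm^{f^\infty,g_0}(\ell_\xi,rU)/|rU|\to\fh^\infty(\xi)$ for all $\xi$.
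\end{prop}

\begin{proof}
The bounds $(f3,4)$ and $(g3,4)$ follow from Lemma \ref{l:basic}(a). The Lipschitz estimate follows from \eqref{lip} on cubes centred at $0$, and the $d$-continuity from Lemma \ref{l:pert} with $y=y'=0$. In particular both functions are Borel. Property $(g6)$ holds because $u_{0,-\zeta,-\nu}=u_{0,\zeta,\nu}-\zeta$ a.e.\ and $Q^{-\nu}_r(0)=Q^\nu_r(0)$.

Let $U$ be as in the statement; such rectangles exist by \eqref{hyp}. Let $\beta$ be a limit point of $\mm^{f^\infty,g_0}(\ell_\xi,rU)/|rU|$ as $r\to\infty$. Since $\mm^{f^\infty,g_0}$ is positively $1$-homogeneous in the datum, \eqref{finf} with $g_0$ in place of $g$ gives
\[
|\fh(t\xi)-t\beta|\le c_5+c_5\fh(t\xi)^{1-\alpha}\qquad\text{for all }t>0.
\]
Thus $\beta=\lim_{t\to\infty}\fh(t\xi)/t$. This proves $(f5)$ and the formula for $\fh^\infty$.

Similarly, let $|\zeta|=1$ and let $\beta$ be a limit point of $r^{1-n}\mm^{f^\infty,g_0}(u_{0,\zeta,\nu},Q^\nu_r(0))$. We apply \eqref{gzero} to $f^\infty$, for which $c_4=0$, with $w=u_{0,t\zeta,\nu}$ and $\delta=t$. This gives $|\gh(t\zeta,\nu)/t-\beta|\le c_3\theta(t)$, and hence $(g5)$.

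Finally, assume $(f2)$ and put $\sigma:=\sigma_1(|\xi_1-\xi_2|)$. Adding $\ell_{\xi_2-\xi_1}$ to the competitors for $\ell_{\xi_1}$, we find
\[
(1-\sigma)\,\mm^{f,g_0}(\ell_{\xi_2},A)\le(1+\sigma)\,\mm^{f,g_0}(\ell_{\xi_1},A)+c_1|\xi_1-\xi_2||A|,
\]
an inequality that is trivial if $\sigma\ge1$. Passing to the limit and exchanging $\xi_1$ and $\xi_2$ gives $(f2)$ for $\fh$. For $(g2)$ we add $u_{0,\zeta_2-\zeta_1,\nu}$ instead, which changes only the jump on the hyperplane $\nu^\perp$, and argue in the same way.
\end{proof}

\section{Identification of the volume, surface, and Cantor terms}\label{s:local}

In this section and the next we assume \eqref{hyp}. Let $\mm_\e$ be the minimum value associated with $f(\frac\cdot\e,\cdot)$ and $g(\frac\cdot\e,\cdot,\cdot)$. These integrands belong to $\F$ and $\G$, with a function $\lambda$ independent of $\e$. We first compute $\mm_\e$ for the two elementary boundary data.

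\begin{lem}\label{l:cell}
If $V=Q^{\nu,k}_\rho(x)$ and $w$ is affine with gradient $\xi$, then
\begin{equation}\label{cell1}
\limsup_{\e\to0+}\big|\mm_\e(w,V)-|V|\fh(\xi)\big|\le\theta\big((1+c_4+|\xi|)\diam V\big)\,(c_3|\xi|+c_4)|V|.
\end{equation}
If $V=Q^\nu_\rho(x)$ with $\rho\le1$ and $w-u_{x,\zeta,\nu}$ is constant, then
\begin{equation}\label{cell2}
\limsup_{\e\to0+}\big|\mm_\e(w,V)-\rho^{n-1}\gh(\zeta,\nu)\big|\le C(1+|\zeta|)\rho^{n-1+\alpha}.
\end{equation}
\end{lem}

\begin{proof}
In the first case we may assume $w(x)=0$. By \eqref{gzero}, replacing $g$ by $g_0$ changes $\mm_\e(w,V)$ by at most the right-hand side of \eqref{cell1}. The substitution $v\mapsto\e^{-1}v(\e\,\cdot)$ shows that the new value is $\e^n\mm^{f,g_0}(\ell_\xi,V/\e)$. This tends to $|V|\fh(\xi)$, by \eqref{hyp} with $r=\rho/\e$ and $x/\rho$ in place of $x$.

In the second case, by \eqref{finf} and Lemma \ref{l:basic}(a), replacing $f$ by $f^\infty$ changes $\mm_\e(w,V)$ by at most the right-hand side of \eqref{cell2}. The substitution $v\mapsto v(\e\,\cdot)$ shows that the new value is $\rho^{n-1}G(x/\e,\rho/\e;(\zeta,\nu))$. This tends to $\rho^{n-1}\gh(\zeta,\nu)$.
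\end{proof}

Now fix $A\in\A$ and $u\in BV(A)$, and set $\mu:=\mathcal L^n+|Du|$ on $A$. Formula \eqref{Ehom} defines a Borel measure $\Eh(u,\cdot)\le C\mu$. For a rectangle $V\subset A$ let
\[
\Delta(V):=\limsup_{\e\to0+}|\mm_\e(u,V)-\Eh(u,V)|.
\]
The next proposition is the core of the proof.

\begin{prop}\label{p:local}
Let $k\in\N$. For $\mu$-a.e.\ $x\in A$ there is a rectangle $U$, of the form $Q^\nu_1(0)$ or $Q^{\nu,k}_1(0)$, with the following property. For every Lebesgue null set $\mathcal N\subset(0,\infty)$ there are arbitrarily small $\rho\notin\mathcal N$ such that
\[
\Delta(x+\rho U)\le\frac Ck\,\mu(x+\rho U).
\]
\end{prop}

\begin{proof}
\emph{Step 1: Jump points.}
Let $x\in J_u$, $\zeta:=[u](x)\ne0$, $\nu:=\nu_u(x)$, and $U:=Q^\nu_1(0)$. By the rectifiability of $J_u$ \cite[Theorems 2.83 and 3.78]{AFP} and by differentiation, for $\mu$-a.e.\ such $x$ we have
\begin{equation}\label{jumpdens}
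\rho^{1-n}\mu(x+\rho U)\to|\zeta|,\qquad\rho^{1-n}\Eh(u,x+\rho U)\to\gh(\zeta,\nu)\qquad\text{as }\rho\to0+.
\end{equation}
Let $w:=u^-(x)+u_{x,\zeta,\nu}$. By the definition of $J_u$, $(u-w)(x+\rho\,\cdot)\to0$ in $L^1(U)$. Choose $\rho_j\to0$ along which these norms are summable. By Section \ref{s:not}(g) there is $s\in(\frac12,1)$ such that $s\rho_j\notin\mathcal N$ for all $j$ and such that $V_j:=x+s\rho_jU$ satisfies $\int_{\partial V_j}|u-w|=o(\rho_j^{n-1})$. Now \eqref{lip}, \eqref{cell2}, and \eqref{jumpdens} give $\Delta(V_j)=o(\mu(V_j))$.

\smallskip
\emph{Step 2: Choice of the remaining points.}
Let $\Phi(t,\xi):=t\fh(\xi/t)$ for $t>0$, and $\Phi(0,\xi):=\fh^\infty(\xi)$. This function is positively $1$-homogeneous, $C$-Lipschitz in $\xi$, and continuous in $t$. Hence it is continuous. On $A\setminus S_u$ the density of $\Eh(u,\cdot)$ with respect to $\mu$ is $\Phi(\frac{d\mathcal L^n}{d\mu},\frac{dDu}{d\mu})$.

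We claim that $\mu$-a.e.\ $x\in A\setminus S_u$ has the following properties. With $\xi_0:=\frac{dDu}{d\mu}(x)$, for every rectangle $U$ centred at $0$ and for $V=x+\rho U$, as $\rho\to0+$,
\begin{gather}
|Du-\xi_0\mu|(V)=o(\mu(V)),\qquad\Eh(u,V)=\Phi(|V|,Du(V))+o(\mu(V)),\label{diff}\\
\mu(V)=o(\rho^{n-1}).\label{small}
\end{gather}
Indeed, \eqref{diff} follows by differentiating $\mathcal L^n$, $Du$, and $\Eh(u,\cdot)$ with respect to $\mu$. The set where $\mu$ has positive upper $(n-1)$-dimensional density is $\sigma$-finite for $\hs$, and the restriction of $\mu$ to $A\setminus S_u$ vanishes on such sets \cite[Theorem 2.56 and Proposition 3.92]{AFP}. This gives \eqref{small}.

Fix such a point $x$. If $\xi_0$ has rank one, let $\nu$ be a unit vector parallel to its rows. Otherwise let $\nu:=e_n$. Set $U:=Q^{\nu,k}_1(0)$.

\smallskip
\emph{Step 3: Blow-up.}
There are $\rho_j\to0$ such that
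\begin{equation}\label{doub}
M_j:=\mu(x+\rho_jU)\le2^{n+1}\mu(x+\tfrac12\rho_jU).
\end{equation}
Otherwise $\mu(x+2^{-i}\rho U)=O(2^{-(n+1)i})$ as $i\to\infty$ for some $\rho$, contradicting $\mu\ge\mathcal L^n$. By \eqref{small}, $t_j:=M_j\rho_j^{1-n}\to0$. On $U$ define
\[
u_j(y):=\frac{u(x+\rho_jy)-b_j}{t_j},\qquad\mu_j(B):=\frac{\mu(x+\rho_jB)}{M_j},
\]
where $b_j$ is chosen so that $u_j$ has mean zero. Then $|Du_j|(U)\le\mu_j(U)=1$, and $|Du_j-\xi_0\mu_j|(U)\to0$ by \eqref{diff}. By compactness, after passing to a subsequence, there are $v\in BV(U)$ and a measure $\mu_\infty$ such that
\[
\sum_j\|u_j-v\|_{L^1(U)}<\infty,\qquad Dv=\xi_0\mu_\infty,\qquad|Dv|(U)\le1.
\]
By Section \ref{s:not}(g) we can fix $s\in(\frac12,1)$ such that $\int_{\partial(sU)}|u_j-v|\to0$ and $s\rho_j\notin\mathcal N$ for all $j$.

We claim that there is an affine function $w$ with
\begin{equation}\label{flat}
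\int_{\partial(sU)}|v-w|\le\frac{2(n-1)}k.
\end{equation}
Suppose that $\xi_0$ has rank at least two. By the symmetry of the second derivatives of $v$, each row $a$ of $\xi_0$ satisfies $a_iD_l\mu_\infty=a_lD_i\mu_\infty$ in the sense of distributions. So $D\mu_\infty$, applied to any test function, is parallel to two independent vectors, and is therefore zero. Thus $v$ is affine, and we take $w=v$.

Suppose that $\xi_0$ has rank at most one. Then $v(y)=\psi(y\cdot\nu)$, where $\psi$ has variation at most $k^{1-n}$ on $(-\frac12,\frac12)$. Let $w$ be the affine function of $y\cdot\nu$ that has the same trace as $v$ on the two faces of $sU$ orthogonal to $\nu$. The other faces have total area at most $2(n-1)k^{n-2}$, and on them $|v-w|\le k^{1-n}$. This proves \eqref{flat}.

\smallskip
\emph{Step 4: Return to the original scale.}
Let $V_j:=x+s\rho_jU$ and $w_j(z):=b_j+t_jw(\frac{z-x}{\rho_j})$. The gradient of $w_j$ is $\xi_j:=t_j\nabla w/\rho_j$. By \eqref{flat} and the Gauss--Green formula, for large $j$,
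\begin{equation}\label{trace}
\big|Du(V_j)-|V_j|\xi_j\big|\le\int_{\partial V_j}|u-w_j|=M_j\int_{\partial(sU)}|u_j-w|\le\frac{2n}kM_j.
\end{equation}
Moreover,
\[
(1+|\xi_j|)\diam V_j=O(\rho_j+t_j)\to0,\qquad(1+|\xi_j|)|V_j|=O(M_j).
\]
Hence the right-hand side of \eqref{cell1} for $w_j$ on $V_j$ is $o(M_j)$. Since $|V_j|\fh(\xi_j)=\Phi(|V_j|,|V_j|\xi_j)$, we deduce from \eqref{lip}, \eqref{cell1}, and \eqref{diff} that
\[
\Delta(V_j)\le c_3\int_{\partial V_j}|u-w_j|+\big|\Phi(|V_j|,|V_j|\xi_j)-\Phi(|V_j|,Du(V_j))\big|+o(M_j).
\]
By \eqref{trace} this is at most $CM_j/k$ for large $j$. Finally, $M_j\le2^{n+1}\mu(V_j)$ by \eqref{doub}.
\end{proof}

\section{$\Gamma$-convergence of $(E_\e)$}\label{s:gamma}

\begin{proof}[Proof of Theorem \ref{t:det}]
The assertions on $\fh$ and $\gh$ are in Proposition \ref{p:prop}. Fix $A\in\A$ and $\e_j\to0+$.

\smallskip
\emph{Step 1: The covering.}
Let $u,u_j\in BV(A)$ with $\sum_j\|u_j-u\|_{L^1(A)}<\infty$, let $\mu:=\mathcal L^n+|Du|$, and let $k\in\N$. We write $C_u$ for constants of the form $C(1+\mu(A))$. Consider the rectangles $V\subset\subset A$, with edge ratios at most $k$, such that
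\[
\diam V\le\frac1k,\qquad\mu(\partial V)=0,\qquad\int_{\partial V}|u_j-u|\to0,\qquad\Delta(V)\le\frac Ck\mu(V).
\]
For a given centre and shape, the second and third conditions exclude only a null set of sizes. By Proposition \ref{p:local}, $\mu$-a.e.\ point is therefore the centre of arbitrarily small rectangles of this kind. Morse's theorem gives finitely many of them, $V_1,\dots,V_N$, with disjoint closures, such that $B:=A\setminus\bigcup_iV_i$ satisfies $\mu(B)\le1/k$. Consequently
\begin{equation}\label{cover}
\limsup_{\e\to0+}\Big|\sum_i\mm_\e(u,V_i)-\Eh(u,A)\Big|\le\frac{C_u}k.
\end{equation}

\smallskip
\emph{Step 2: The liminf inequality.}
Let $u_j\to u$ in $L^1_{\rm loc}(\R^n)$. Passing to a subsequence, we may assume that $E_{\e_j}(u_j,A)$ has a finite limit, that $u_j\in SBV(A)$, and that $\sum_j\|u_j-u\|_{L^1(A)}<\infty$. By coercivity $u\in BV(A)$. With the rectangles of Step 1, formula \eqref{pen} gives
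\[
E_{\e_j}(u_j,A)\ge\sum_i\mm_{\e_j}(u,V_i)-c_3\sum_i\int_{\partial V_i}|u_j-u|.
\]
Letting $j\to\infty$ and then $k\to\infty$, we obtain $\lim_jE_{\e_j}(u_j,A)\ge\Eh(u,A)$ from \eqref{cover}.

\smallskip
\emph{Step 3: The limsup inequality.}
Let $u\in L^1_{\rm loc}(\R^n)$. We may assume $u|_A\in BV(A)$, and we apply Step 1 with $u_j=u$. There are smooth functions converging strictly to $u$ in $BV(A)$ \cite[Theorem 3.9]{AFP}. Since $|Du|(\partial V_i)=0$, they also converge strictly in each $V_i$ and in $A\setminus\bigcup_i\overline V_i$. Hence some $v\in W^{1,1}(A)$ satisfies
\[
\|v-u\|_{L^1(A)}+\sum_i\int_{\partial V_i}|v-u|\le\frac1k,\qquad|Dv|(B)\le\frac2k,\qquad|Dv|(A)\le C_u.
\]
Define $v_\e:=u$ outside $A$ and $v_\e:=v$ on $B$. On each $V_i$ let $v_\e$ coincide with $v$ near $\partial V_i$ and have energy at most $\mm_\e(v,V_i)+\e/N$. Then $v_\e\in SBV(A)$, and by \eqref{lip} and \eqref{cover}
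\[
\limsup_{\e\to0+}E_\e(v_\e,A)\le\limsup_{\e\to0+}\sum_i\mm_\e(v,V_i)+c_3|Dv|(B)+c_4|B|\le\Eh(u,A)+\frac{C_u}k.
\]
In particular $|Dv_\e|(A)\le C_u$ for small $\e$. Poincar\'e's inequality in each $V_i$ then gives
\[
\|v_\e-u\|_{L^1(\R^n)}\le\frac1k+\frac1k|D(v_\e-v)|(A)\le\frac{C_u}k.
\]
A diagonal argument in $k$ produces a recovery sequence.
\end{proof}

\section{Stochastic homogenisation}\label{s:stoc}

Let $f$ and $g$ be stationary random integrands. All the minimum values below are $\widehat\T$-measurable by Proposition \ref{p:meas}, so we work on the completed probability space.

\begin{prop}[Volume term]\label{p:vol}
For almost every $\om$, the limit of $\mm_\om^{f,g_0}(\ell_\xi,rU)/|rU|$ as $r\to\infty$ exists for all $\xi$ and all rectangles $U$, and does not depend on $U$. For each rational $\xi$ it is $\widehat\T$-measurable, and almost surely constant in the ergodic case.
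\end{prop}

\begin{proof}
Let $\xi$ be rational, and write $S(\om,A):=\mm_\om^{f,g_0}(\ell_\xi,\operatorname{int}A)$. By stationarity and Lemma \ref{l:basic}(a),(b), Theorem \ref{t:erg}(a) applies to $S$ on $\mathcal I_n$. So, almost surely, $S(\om,rI)/|rI|\to\varphi_\xi(\om)$ for all intervals $I$ with rational vertices. Fix such an $\om$.

Any $A\in\A$ can be filled, up to a set of arbitrarily small measure, by finitely many disjoint rational intervals. By Lemma \ref{l:basic}(b),
\begin{equation}\label{upper}
\limsup_{r\to\infty}r^{-n}S(\om,rA)\le\varphi_\xi(\om)|A|.
\end{equation}
Given a rectangle $U$, take a rational interval $I$ with $\overline U\subset\operatorname{int}I$, and let $A:=\operatorname{int}I\setminus\overline U$. Then $S(\om,rI)\le S(\om,rU)+S(\om,rA)$, and \eqref{upper} for $A$ gives $\liminf_rr^{-n}S(\om,rU)\ge\varphi_\xi(\om)|U|$. Together with \eqref{upper} for $U$, this proves the claim for rational $\xi$.

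By \eqref{lip}, the functions $\xi\mapsto\mm_\om^{f,g_0}(\ell_\xi,rU)/|rU|$ are Lipschitz uniformly in $r$. The claim therefore extends to all $\xi$.
\end{proof}

\begin{prop}[Surface term]\label{p:sur}
For almost every $\om$, the limit of $G_\om(rx,r;p)$ as $r\to\infty$ exists for all $x$ and $p$, and does not depend on $x$. For each rational $p$ it is $\widehat\T$-measurable, and almost surely constant in the ergodic case.
\end{prop}

\begin{proof}
\emph{Step 1: Rational data and centre $0$.}
Let $p=(\zeta,\nu)$ be rational, and choose $q\in\N$ so that $qR_\nu$ has integer entries. For $I\in\mathcal I_{n-1}$ let $h_I$ be half the longest edge of $I$, and set
\[
T(I):=qR_\nu\big(\operatorname{int}I\times(-h_I,h_I)\big),\qquad S(\om,I):=q^{1-n}\,\mm_\om^{f^\infty,g}(u_{0,\zeta,\nu},T(I)).
\]
Then $0\le S(\om,I)\le c_3|\zeta|\mathcal L^{n-1}(I)$. Translations orthogonal to $\nu$ preserve $u_{0,\zeta,\nu}$, so $S$ is covariant for the group $(\tau_{qR_\nu(z,0)})_{z\in\Z^{n-1}}$.

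If $I$ is partitioned into intervals $I_i$, the sets $T(I_i)$ are disjoint subsets of $T(I)$. They cover the interface up to an $\hs$-null set, and $f^\infty(\om,\cdot,0)=0$. So $u_{0,\zeta,\nu}$ has no energy on the rest of $T(I)$, and $S$ is subadditive by Lemma \ref{l:basic}(b).

Theorem \ref{t:erg}(a), applied with $I=[-\frac12,\frac12)^{n-1}$, shows that $G_\om(0,r;p)$ converges almost surely. For every $\om$ we set
\[
\gamma_p(\om):=\limsup_{j\to\infty,\ j\in\N}G_\om(0,j;p).
\]
By stationarity, $G_{\tau_z\om}(0,r;p)=G_\om(z,r;p)$ for $z\in\Z^n$. Lemma \ref{l:pert}, with $y=0$, $y'=z$, large integers $r,r'$, and arbitrary $\delta$, gives $\gamma_p(\tau_z\om)\le\gamma_p(\om)$. Replacing $z$ by $-z$, we see that $\gamma_p$ is invariant under the whole group $\Z^n$. In the ergodic case it is thus almost surely constant.

\smallskip
\emph{Step 2: Arbitrary data and moving centres.}
For rational $p$ and $N\in\N$ let
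\[
Z_{p,N}(\om):=\sup_{j\ge N,\ j\in\N}|G_\om(0,j;p)-\gamma_p(\om)|.
\]
These functions are bounded and decrease to $0$ almost surely as $N\to\infty$. Hence so do their conditional expectations $\mathbb E[Z_{p,N}|\mathcal J]$. Fix an $\om$ for which this holds for all rational $p$, and for which Theorem \ref{t:erg}(b) holds for all the functions $Z_{p,N}$.

Let $p'=(\zeta',\nu')$ be arbitrary and let $0<\delta<1$. Choose a rational $p$ with $d(p,p')\le\delta/(2n)$. Given $x\in\R^n$, there is $\kappa>0$ such that, for large $r$, the points $z\in\Z^n$ with
\begin{equation}\label{near}
|z-rx|\le\frac{\delta r}{6n}
\end{equation}
make up a fraction at least $\kappa$ of $\Z^n\cap Q_{2(|x|+1)r}$. Choose $N$ with $\mathbb E[Z_{p,N}|\mathcal J](\om)<\kappa\delta$. By Theorem \ref{t:erg}(b), for every large $r$ some $z$ satisfying \eqref{near} has $Z_{p,N}(\tau_z\om)\le\delta$. Since $\gamma_p$ is invariant, this means that
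\[
|G_\om(z,j;p)-\gamma_p(\om)|\le\delta\qquad\text{for all integers }j\ge N.
\]
For large $r$ there are integers $j_\pm\ge N$ such that $j_+/r$ and $r/j_-$ lie in $[1+\delta,1+2\delta]$. In particular $j_-\ge r/3$, so two applications of Lemma \ref{l:pert} give
\[
G_\om(z,j_+;p)-C(1+|\zeta'|)\delta\le G_\om(rx,r;p')\le G_\om(z,j_-;p)+C(1+|\zeta'|)\delta.
\]
Therefore
\[
\limsup_{r\to\infty}|G_\om(rx,r;p')-\gamma_p(\om)|\le C(1+|\zeta'|)\delta.
\]
Since $p$ does not depend on $x$ and $\delta$ is arbitrary, the limit of $G_\om(rx,r;p')$ exists and is the same for all $x$. For rational $p'$ it equals $\gamma_{p'}(\om)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:form}]
Choose $\Om'\in\T$ of probability one on which the limits in Propositions \ref{p:vol} and \ref{p:sur} exist. We also require that, on $\Om'$, the countably many limits with rational data agree with $\T$-measurable functions, which are constants in the ergodic case.

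For $\om\in\Om'$ let $\fh(\om,\cdot)$ and $\gh(\om,\cdot)$ be the limits in the two propositions. For $\om\notin\Om'$ give them their values at one fixed point of $\Om'$. Then \eqref{hyp} holds for each $\om\in\Om'$. Proposition \ref{p:prop} shows that $\fh(\om,\cdot)\in\F$ and $\gh(\om,\cdot)\in\G$, that $(f2)$ and $(g2)$ are inherited, and that the second formula in \eqref{form1} holds.

These functions are continuous in $\xi$ and $d$-continuous in $p$, respectively, and $\T$-measurable for rational values of these variables. As $\nu\mapsto R_\nu$ is Borel, they are jointly measurable. In the ergodic case the same continuity shows that they do not depend on $\om$. The quotients in \eqref{form1} and \eqref{form2} are bounded by Lemma \ref{l:basic}(a), so their expectations converge by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For each $\om\in\Om'$, Theorem \ref{t:form} provides the hypothesis \eqref{hyp} of Theorem \ref{t:det}.
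\end{proof}

\section*{Appendix. Measurability issues}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

We use the Projection Theorem \cite[Theorem III.23]{CV}: if $X$ is a Polish space, the projection onto $\Om$ of a set in $\T\otimes\mathscr B(X)$ belongs to $\widehat\T$.

\begin{prop}\label{p:meas}
Let $f$ and $g$ be random integrands, $A\in\A$, and $w\in SBV(A)$. Then $\om\mapsto\mm_\om^{f,g}(w,A)$ is $\widehat\T$-measurable.
\end{prop}

\begin{proof}
Let $X:=L^1(A)$, with functions extended by zero outside $A$. For open $B\subset A$ the map $u\mapsto|Du|(B)$ is lower semicontinuous on $X$. So $BV(A)$ is a Borel subset of $X$, and by Dynkin's lemma $u\mapsto|Du|(B)$ is Borel on $BV(A)$ for every Borel set $B\subset A$. By the monotone class theorem, $\int_Ah(\om,u,x)\,d|Du|(x)$ is measurable in $(\om,u)$ whenever $h\ge0$ is jointly measurable.

Let $\eta\ge0$ be a smooth radial mollifier, $\eta_j:=j^n\eta(j\,\cdot)$, and $\kappa:=\int_{e_n^\perp}\eta\,d\hs>0$. The functions
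\[
\Theta_j(u,x):=\frac1j\nabla(u*\eta_j)(x)=\int_{\R^n}u(x-\tfrac yj)\otimes\nabla\eta(y)\,dy
\]
are continuous on $X\times A$. Hence $a:=\lim_jj\Theta_j$ and $b:=\kappa^{-1}\lim_j\Theta_j$, defined as $0$ where the limits do not exist, are Borel. Let $u\in BV(A)$. Then $a(u,\cdot)=\nabla u$ a.e.\ in $A$. The definitions of approximate limit and approximate jump, together with $\int_{\{y\cdot\nu<0\}}\nabla\eta\,dy=\kappa\nu$, give
\[
b(u,\cdot)=0\ \text{ on }A\setminus S_u,\qquad b(u,\cdot)=[u]\otimes\nu_u\ \text{ on }J_u.
\]

Set $\hat g(\om,x,\zeta\otimes\nu):=g(\om,x,\zeta,\nu)/|\zeta|$ on matrices of rank one, and $\hat g:=0$ on all other matrices. This is well defined by $(g6)$. It is measurable, since $\nu$ can be taken to be the first nonzero row, normalised. The function
\[
\mathcal E(\om,u):=\int_Af(\om,x,a(u,x))\,dx+\int_A\hat g(\om,x,b(u,x))\,d|Du|(x)
\]
is then measurable on $\Om\times BV(A)$, and it equals $E^{f,g}_\om(u,A)$ for $u\in SBV(A)$.

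For the integrands $|\xi|$ and $|\zeta|$ the same formula gives $|Du|(A)-|C(u)|(A)$. Thus $SBV(A)=\{u\in BV(A):|C(u)|(A)=0\}$ is Borel in $X$. The set of functions equal to $w$ near $\partial A$ is a countable union of closed sets. So the competitors for $\mm^{f,g}_\om(w,A)$ form a Borel set $Y\subset X$. For each $t$, the set $\{\om:\mm_\om^{f,g}(w,A)<t\}$ is the projection of $\{(\om,u)\in\Om\times Y:\mathcal E(\om,u)<t\}$, and therefore belongs to $\widehat\T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} M.A. Akcoglu, U. Krengel, Ergodic theorems for superadditive processes, \emph{J. Reine Angew. Math.} 323 (1981), 53--67.

\bibitem{Al} G. Alberti, Rank one property for derivatives of functions with bounded variation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 123 (1993), 239--274.

\bibitem{ACR} R. Alicandro, M. Cicalese, M. Ruf, Domain formation in magnetic polymer composites: an approach via stochastic homogenization, \emph{Arch. Ration. Mech. Anal.} 218 (2015), 945--984.

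\bibitem{ADM} L. Ambrosio, G. Dal Maso, On the relaxation in $BV(\Omega;\R^m)$ of quasi-convex integrals, \emph{J. Funct. Anal.} 109 (1992), 76--97.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BBBF} A.C. Barroso, G. Bouchitt\'e, G. Buttazzo, I. Fonseca, Relaxation of bulk and interfacial energies, \emph{Arch. Ration. Mech. Anal.} 135 (1996), 107--173.

\bibitem{BFM} G. Bouchitt\'e, I. Fonseca, L. Mascarenhas, A global method for relaxation, \emph{Arch. Ration. Mech. Anal.} 145 (1998), 51--98.

\bibitem{CDMSZs} F. Cagnetti, G. Dal Maso, L. Scardia, C.I. Zeppieri, Stochastic homogenisation of free-discontinuity problems, \emph{Arch. Ration. Mech. Anal.} 233 (2019), 935--974.

\bibitem{CDMSZ} F. Cagnetti, G. Dal Maso, L. Scardia, C.I. Zeppieri, A global method for deterministic and stochastic homogenisation in $BV$, \emph{Ann. PDE} 8 (2022), Paper No.~8; arXiv:2101.04174.

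\bibitem{CV} C. Castaing, M. Valadier, \emph{Convex Analysis and Measurable Multifunctions}, Lecture Notes in Math. 580, Springer, 1977.

\bibitem{CFZ} F. Colasanto, M. Focardi, C.I. Zeppieri, Homogenisation of phase-field functionals with linear growth, arXiv:2508.20845.

\bibitem{DD1} G. Dal Maso, D. Donati, Homogenisation of vectorial free-discontinuity functionals with cohesive type surface terms, arXiv:2409.07820.

\bibitem{DD2} G. Dal Maso, D. Donati, $\Gamma$-convergence and homogenisation for free discontinuity functionals with linear growth in the space of functions with bounded deformation, arXiv:2601.19591.

\bibitem{DMM} G. Dal Maso, L. Modica, Nonlinear stochastic homogenization and ergodic theory, \emph{J. Reine Angew. Math.} 368 (1986), 28--42.

\bibitem{DT} G. Dal Maso, R. Toader, Homogenisation problems for free discontinuity functionals with bounded cohesive surface terms, \emph{Arch. Ration. Mech. Anal.} 248 (2024).

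\bibitem{FL} I. Fonseca, G. Leoni, \emph{Modern Methods in the Calculus of Variations: $L^p$ Spaces}, Springer, 2007.

\bibitem{Kr} U. Krengel, \emph{Ergodic Theorems}, de Gruyter, 1985.

\bibitem{LM} C. Licht, G. Michaille, Global-local subadditive ergodic theorems and application to homogenization in elasticity, \emph{Ann. Math. Blaise Pascal} 9 (2002), 21--62.

\bibitem{Ma} P.T. Maker, The ergodic theorem for a sequence of functions, \emph{Duke Math. J.} 6 (1940), 27--30.

\bibitem{Mo} A.P. Morse, Perfect blankets, \emph{Trans. Amer. Math. Soc.} 61 (1947), 418--442.

\bibitem{Ri} F. Rindler, Lower semicontinuity and Young measures in $BV$ without Alberti's Rank-One Theorem, \emph{Adv. Calc. Var.} 5 (2012), 127--159; arXiv:1010.0242.

\end{thebibliography}

\end{document}
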